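\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Haar}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMOp}{\operatorname{BMO}_{\textup{prod}}(\mu)}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ass}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[The non-homogeneous bi-parameter $T1$ theorem]{A short proof of the non-homogeneous bi-parameter $T1$ theorem}
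\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20}
\keywords{Bi-parameter singular integral, upper doubling measure, random dyadic grid}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $T1$ theorem of Hyt\"onen and Martikainen for bi-parameter singular integrals and upper doubling measures. Once the paraproducts are removed, everything that remains is controlled by one averaged Schur test in one variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the $T1$ theorem of Hyt\"onen and Martikainen \cite{HM} for singular integrals on $\R^n\times\R^m$, where each factor carries a measure that need not be doubling. We prove it in its full generality by a much shorter argument.

The theorem joins two extensions of the criterion of David and Journ\'e \cite{DJ}. The extension to product spaces is due to Journ\'e \cite{Jo}, with later versions by Pott and Villarroya \cite{PV} and Martikainen \cite{Ma}. The extension to non-doubling measures is due to Nazarov, Treil and Volberg \cite{NTV1,NTV2}; see \cite{To} for a Littlewood--Paley approach and \cite{HM0} for upper doubling measures.

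The proof in \cite{HM} runs the method of \cite{NTV2} in both variables. Functions are split into good and bad parts. Pairs of cubes in each factor are classified as separated, nested or adjacent, and the combinations are estimated in turn. Adjacent cubes require a surgery with a further random grid. Both the bad parts and the surgery leave small multiples of $\|T\|$, which are absorbed at the end. The only other proof known to us, given by Li, Nguyen, Ward and Wick \cite{LNWW} on quasimetric spaces, follows the same plan. In one parameter, the exact averaging of \cite{Hy} has been used to dispose of the bad parts \cite{Vo,GH}, but those arguments still rely on good cubes.

We use no good and bad parts, no classification of pairs of cubes and no absorption, and a Whitney decomposition takes the place of the surgery. The idea is to average at a later stage. We first bound the matrix elements, for arbitrary positions of the grids, by positive double integrals. We then take the expectation \emph{inside} the integral, at a fixed pair of points $(x,y)$. Such a pair contributes only if a Whitney boundary separates $x$ from $y$, and a boundary of the coarser of the two generations involved passes near $x$. The probability of the first event removes the singularity at $x=y$, and that of the second gives decay between the generations. The resulting estimate, Proposition~\ref{prop:schur}, does not involve the operator, so we can simply apply it once in each variable.

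Several ingredients are borrowed. From \cite{NTV1,NTV2} come the two independent random grids, the paraproducts with averages over cubes of the opposite grid, and the Whitney argument behind Lemma~\ref{lem:partial}. That averaging over translations smooths out dyadic jumps goes back at least to Garnett and Jones \cite{GJ}. Working one variable at a time is in the spirit of \cite{Jo,Ma,Ou}. The Carleson embedding is standard, and the square-maximal functions of Section~\ref{sec:mixed} are those of \cite{HM}, which follows \cite{PV}; see also \cite{MPTT}. In place of the $H^1$--BMO duality used there, we apply a weighted Cauchy--Schwarz inequality, as in the classical proof of Fefferman's inequality for martingales \cite{Ga}. Beyond basic measure theory, the only result that we quote is Doob's inequality: for any locally finite measure, the dyadic maximal operator has norm at most $2$ on $L^2$.

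\section{The main theorem}

We recall the setting of \cite{HM}. Distances are measured in the $\ell^\infty$ norm, cubes are half-open and parallel to the axes, $\ell(I)$ is the side length of $I$, and $tI$ is its concentric dilate. Pairings are bilinear, and $\ave{f}_S$ is the average of $f$ over $S$ with respect to the relevant measure.

\begin{defn}[Upper doubling measures]
A Borel measure $\mu_n$ on $\R^n$ is upper doubling if $\mu_n(B(x,t))\le\lambda_n(x,t)$ for a positive function $\lambda_n$ that is non-decreasing in $t$ and satisfies $\lambda_n(x,2t)\le C_{\lambda_n}\lambda_n(x,t)$. As in \cite{HM}, the function $\lambda_n$ is taken to satisfy $\lambda_n(x,t)\le C\lambda_n(y,t)$ for $|x-y|\le t$.
\end{defn}

Fix such measures $\mu_n$ on $\R^n$ and $\mu_m$ on $\R^m$, and put $\mu=\mu_n\times\mu_m$.

\subsection{Bi-parameter operators}
Let $T$ be a bounded operator on $L^2(\mu)$. Its partial adjoint is given by
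\[
\pair{T_1(f_1\otimes f_2)}{g_1\otimes g_2}=\pair{T(g_1\otimes f_2)}{f_1\otimes g_2}.
\]
In the following assumptions $\alpha,\beta>0$ are fixed, $f=f_1\otimes f_2$, $g=g_1\otimes g_2$, and all test functions are bounded with bounded support.

\begin{ass}[Full kernel]\label{ass:full}
If $f_i$ and $g_i$ have disjoint supports for both $i=1,2$, then $\pair{Tf}{g}=\iint K(x,y)f(y)g(x)\,d\mu(x)\,d\mu(y)$. Writing $\lambda(x,y)=\lambda_n(x_1,|x_1-y_1|)\lambda_m(x_2,|x_2-y_2|)$, we have $|K|\le C/\lambda$, and
\begin{multline*}
|K(x,y)-K(x,(y_1',y_2))-K(x,(y_1,y_2'))+K(x,y')|\\
\le \frac{C}{\lambda(x,y)}\frac{|y_1-y_1'|^\alpha}{|x_1-y_1|^\alpha}\frac{|y_2-y_2'|^\beta}{|x_2-y_2|^\beta}
\end{multline*}
if $|y_i-y_i'|\le|x_i-y_i|/2$ for $i=1,2$. These bounds also hold for the kernels of $T_1$, $T_1^*$ and $T^*$, which arise from $K$ by exchanging $x_1$ with $y_1$, $x_2$ with $y_2$, or both.
\end{ass}

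\begin{ass}[Partial kernels]\label{ass:partial}
If $f_1$ and $g_1$ have disjoint supports, then
\[
\pair{Tf}{g}=\iint K_{f_2,g_2}(x,y)f_1(y)g_1(x)\,d\mu_n(x)\,d\mu_n(y).
\]
Here $|K_{f_2,g_2}(x,y)|\le C\|f_2\|_2\|g_2\|_2/\lambda_n(x,|x-y|)$, and for $|z|\le|x-y|/2$,
\begin{multline*}
|K_{f_2,g_2}(x+z,y)-K_{f_2,g_2}(x,y)|+|K_{f_2,g_2}(x,y+z)-K_{f_2,g_2}(x,y)|\\
\le C\frac{|z|^\alpha}{|x-y|^\alpha}\frac{\|f_2\|_2\|g_2\|_2}{\lambda_n(x,|x-y|)}.
\end{multline*}
The same holds with the two factors interchanged and $\beta$ in place of $\alpha$.
\end{ass}

\begin{ass}[Weak boundedness and diagonal BMO]\label{ass:wbp}
For all cubes $I\subset\R^n$ and $J\subset\R^m$,
\[
|\pair{T(\chi_I\otimes\chi_J)}{\chi_I\otimes\chi_J}|\le C\mu_n(5I)\mu_m(5J).
\]
If $a$ is supported in $J$ and has integral zero, then for $U\in\{T,T^*\}$,
\[
|\pair{U(\chi_I\otimes\chi_J)}{\chi_I\otimes a}|\le C\mu_n(5I)\|a\|_2\,\mu_m(5J)^{1/2}.
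\]
The same holds with the two factors interchanged.
\end{ass}

\subsection{Dyadic grids and Haar functions}
A dyadic grid on $\R^n$ is obtained by translating the standard dyadic cubes of side $2^{-j}$ by $\sum_{i>j}2^{-i}\omega_i$, where $\omega_i\in\{0,1\}^n$. In a random grid the $\omega_i$ are independent and uniformly distributed, so this translation is uniform on $[0,2^{-j}]^n$. Thus, if $\Gamma_j$ is the union of the boundaries of the cubes of side $2^{-j}$, then
\begin{equation}\label{eq:prob}
\Prob\big(d(x,\Gamma_j)\le t\big)\le 2n\,2^jt,\qquad x\in\R^n,\ t\ge0.
\end{equation}
By Fubini's theorem, almost surely $\mu_n(\Gamma_j)=0$ for all $j$.

The Haar functions of a dyadic cube $I$ are a real orthonormal basis, in $L^2(\mu_n)$, of the functions that vanish outside $I$, are constant on its children and have integral zero. There are fewer than $2^n$ of them. We choose them measurably in the grid, say by the Gram--Schmidt process. Haar functions are denoted by $h$ on $\R^n$ and by $u$ on $\R^m$, and their cubes by $I_h$ and $J_u$.

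\subsection{BMO conditions}
Good cubes concern us only because they occur in the definition of product BMO in \cite{HM}. Let $\gamma_n=\alpha/(2\log_2C_{\lambda_n}+2\alpha)$. A cube $I\subset\R^n$ is good with respect to a grid $\D_n'$ if
\[
d(I,\partial I')>4\ell(I)^{\gamma_n}\ell(I')^{1-\gamma_n}\quad\text{for all $I'\in\D_n'$ with $\ell(I')\ge2^r\ell(I)$}.
\]
It then lies in a unique $I^+\in\D_n'$ of side $2^r\ell(I)$. On $\R^m$ one uses $\gamma_m=\beta/(2\log_2C_{\lambda_m}+2\beta)$. By \eqref{eq:prob}, a given cube in $\R^n$ fails to be good for a random grid with probability at most $9n\sum_{i\ge r}2^{-i\gamma_n}$. We fix any integer $r\ge1$ for which every cube, in either factor, is good with probability at least $1/2$. This covers the choice in \cite{HM}, where that probability is made close to $1$.

\begin{defn}\label{def:bmo}
The norm $\|b\|_{\BMOp}$ is the least $L$ with the following property. For all grids $\D_n,\D_n',\D_m,\D_m'$, and every union $\Omega$ of rectangles of $\D_n'\times\D_m'$ with $\mu(\Omega)<\infty$,
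\[
\sum_{\substack{I_h\in\D_n,\ J_u\in\D_m\textup{ good}\\ I_h^+\times J_u^+\subset\Omega}}|\pair{b}{h\otimes u}|^2\le L^2\mu(\Omega).
\]
The sum is over Haar functions $h,u$, and goodness refers to $\D_n'$ and $\D_m'$.
\end{defn}

This sum does not depend on the choice of the Haar bases. The coefficients of $T1$, $T^*1$, $T_11$ and $T_1^*1$ have their usual meaning: one replaces $1$ by $\chi_{B(0,t)}$ and lets $t\to\infty$. We verify in Section~\ref{sec:far} that the limits exist.

\begin{thm}[Hyt\"onen and Martikainen \cite{HM}]\label{thm:main}
Suppose that the bounded operator $T$ on $L^2(\mu)$ satisfies Assumptions \ref{ass:full}, \ref{ass:partial} and \ref{ass:wbp}, and that
\[
T1,\ T^*1,\ T_11,\ T_1^*1\in\BMOp.
\]
Then $\|T\|$ is bounded by a constant that depends only on these four norms, on $n,m,\alpha,\beta,r$, and on the constants in the assumptions on $\mu$ and $T$. In particular, the constant does not depend on the a priori bound for $T$.
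\end{thm}

\begin{rem}
In \cite{HM} the full kernel also satisfies a mixed size and H\"older condition, which we do not need. The a priori boundedness will serve only to pass to limits. The necessity results of \cite[Section 8]{HM} are separate from this theorem, and we do not discuss them.
\end{rem}

\section{Strategy of the proof}

We write $A\lesssim B$ if $A\le CB$ with a constant as in Theorem~\ref{thm:main}, and we put $\kappa=2^{r+4}$. Notions introduced on $\R^n$ are also used on $\R^m$.

\subsection{Initial reductions}
Let $\D_n,\D_n',\D_m,\D_m'$ be independent random grids. Primes indicate objects built from the primed grids. Fix continuous functions $f,g$ with $\|f\|_2,\|g\|_2\le1$, supported in a product of cubes $Q_n\times Q_m$, and let $N\ge1$ satisfy $\ell(Q_n),\ell(Q_m)\le2^N$.

Consider the cubes $I\in\D_n$ of positive measure that meet $Q_n$. For $-N<j\le N$, let $\Haar_j$ consist of the Haar functions of those with $\ell(I)=2^{1-j}$. Let $\Haar_{-N}$ consist of the functions $h=\mu_n(I)^{-1/2}\chi_I$ for those with $\ell(I)=2^N$, and write $I_h=I$ here too. The union $\Haar$ of the $\Haar_j$ is a finite orthonormal system. Each $h\in\Haar_j$ is constant on the cubes of $\D_n$ of side $2^{-j}$. If $\varphi\in L^2(\mu_n)$ vanishes outside $Q_n$ and $|i|\le N$, then telescoping gives
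\begin{equation}\label{eq:tele}
\sum_{j\le i}\sum_{h\in\Haar_j}\pair{\varphi}{h}h=\ave{\varphi}_S\quad\text{on every $S\in\D_n$ with $\ell(S)=2^{-i}$, $\mu_n(S)>0$}.
\end{equation}

From now on $h,h',u,u'$ range over these finite systems for $\D_n,\D_n',\D_m,\D_m'$, respectively. We write $f_h=\int f(x_1,\cdot)h(x_1)\,d\mu_n(x_1)$, so that $\sum_h\|f_h\|_2^2\le1$, and we define $g_{h'}$ and $g_{u'}$ analogously.

For pairs of functions $p=(\varphi_1,\psi_1)$ on $\R^n$ and $q=(\varphi_2,\psi_2)$ on $\R^m$, set
\[
\Lambda(p,q)=\pair{T(\varphi_1\otimes\varphi_2)}{\psi_1\otimes\psi_2}.
\]
By \eqref{eq:tele} and uniform continuity, the expansions of $f$ in the functions $h\otimes u$ and of $g$ in the functions $h'\otimes u'$ converge in $L^2(\mu)$ as $N\to\infty$, uniformly in the grids. Hence
\begin{equation}\label{eq:sum}
\Sigma_N=\sum_{h,h',u,u'}\pair{f}{h\otimes u}\pair{g}{h'\otimes u'}\Lambda\big((h,h'),(u,u')\big)
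\end{equation}
tends to $\pair{Tf}{g}$ uniformly. It suffices to prove that $\E|\Sigma_N|\lesssim1$.

\subsection{Extraction of the paraproducts}
For $h\in\Haar_j$ and $h'\in\Haar_k'$, define
\[
c(h,h')=\begin{cases}\text{the value of $h$ on $\kappa I_{h'}$},&\text{if $\kappa I_{h'}$ lies in a cube of $\D_n$ of side $2^{-j}$},\\ 0,&\text{otherwise}.\end{cases}
\]
Define $c(h',h)$ symmetrically, and call
\[
\rho_{hh'}=\big(h-c(h,h'),\ h'-c(h',h)\big)
\]
the \emph{remainder}. If $c(h,h')\ne0$, then $j<k$, so $h'$ has integral zero and $c(h',h)=0$. Therefore
\begin{equation}\label{eq:split}
\Lambda((h,h'),q)=\Lambda(\rho_{hh'},q)+c(h,h')\Lambda((1,h'),q)+c(h',h)\Lambda((h,1),q),
\end{equation}
where terms with a zero coefficient are omitted.

Let $S(h')$ be the smallest cube of $\D_n$ that contains $\kappa I_{h'}$ and has side at most $2^N$. If its side is $2^{-i}$ and $h\in\Haar_j$, then $c(h,h')$ is the value of $h$ on $S(h')$ for $j\le i$, and is zero for $j>i$. So \eqref{eq:tele} gives
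\begin{equation}\label{eq:collapse}
\sum_hc(h,h')\pair{\varphi}{h}=\ave{\varphi}_{S(h')}.
\end{equation}
If there is no such cube, then $c(h,h')=0$ for all $h$. Accordingly, sums involving $S(h')$ run only over those $h'$ for which it exists; these all have integral zero. The cubes $S(h)\in\D_n'$, $S(u')\in\D_m$ and $S(u)\in\D_m'$ are defined in the same way.

\subsection{Outline of the estimates}
Applying \eqref{eq:split} in both variables divides \eqref{eq:sum} into the following sums:
\begin{center}
\begin{tabular}{c|ccc}
 & $\rho_{uu'}$ & $(1,u')$ & $(u,1)$\\ \hline
$\rho_{hh'}$ & remainder & partial & partial\\
$(1,h')$ & partial & full, $T1$ & mixed, $T_1^*1$\\
$(h,1)$ & partial & mixed, $T_11$ & full, $T^*1$
\end{tabular}
\end{center}
The hypotheses are invariant under passing to $T^*$ and under interchanging the factors, so it is enough to treat one sum of each of the four kinds. Section~\ref{sec:pairs} turns the three Assumptions into a product estimate for $\Lambda$. The remainder is bounded in Section~\ref{sec:rem}, the partial and full paraproducts in Section~\ref{sec:para}, and the mixed ones in Section~\ref{sec:mixed}.

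\section{Far and near pairs}\label{sec:pairs}

All functions in this section are bounded. A pair $p=(\varphi,\psi)$ is \emph{compact} if both functions have bounded support, and we then put $\|p\|=\|\varphi\|_2\|\psi\|_2$. On $\{x\ne y\}\subset\R^n\times\R^n$ we use the measure
\[
d\nu(x,y)=\frac{d\mu_n(x)\,d\mu_n(y)}{\lambda_n(x,|x-y|)}.
\]
Up to a bounded factor it is symmetric in $x$ and $y$, and upper doubling gives
\begin{equation}\label{eq:annulus}
\int_{t\le|x-y|<2t}\frac{d\mu_n(y)}{\lambda_n(x,|x-y|)}\lesssim1,\qquad x\in\R^n,\ t>0.
\end{equation}

\subsection{Far pairs}\label{sec:far}
A pair $p=(\varphi,\psi)$ is \emph{far} if, for some cube $Q$, one of its functions vanishes outside $Q$ and has integral zero, while the other vanishes on $3Q$. Its weight is
\[
w(p)=\iint\frac{\ell(Q)^\alpha}{|x-y|^\alpha}|\varphi(y)\psi(x)|\,d\nu(x,y).
\]
By \eqref{eq:annulus}, this is at most a constant times the $L^1$ norm of the former function times the $L^\infty$ norm of the latter. For compact pairs we have
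\begin{align}
|\Lambda(p,q)|&\lesssim w(p)\|q\|&&\text{if $p$ is far},\label{eq:far1}\\
|\Lambda(p,q)|&\lesssim w(p)w(q)&&\text{if $p$ and $q$ are far}.\label{eq:far2}
\end{align}
Indeed, the vanishing integral allows us to subtract the value of the kernel at the centre of $Q$. Doing so in the partial kernel gives \eqref{eq:far1}. Doing so in both variables of the full kernel gives \eqref{eq:far2}; the four possible positions of the cancellative functions correspond to the four kernels in Assumption~\ref{ass:full}.

We extend $\Lambda$ to pairs in which one function has bounded support and integral zero, and the other is merely bounded. Cut the latter off to $B(0,t)$ and let $t\to\infty$. For large $t$, the truncated pair splits into a fixed compact pair and a far pair of bounded weight. Increasing $t$ adds a far pair whose weight tends to zero. By \eqref{eq:far1}, its counterpart with the factors interchanged, and \eqref{eq:far2}, the limit exists when one or both of $p,q$ are of this type. The extension is linear in each function, and the two estimates persist for far pairs that are not compact.

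\subsection{Near pairs}
Given a grid and a non-empty set $\Gamma$, the \emph{Whitney cubes} of $\Gamma$ are the maximal cubes $W$ of the grid with $\kappa W\cap\Gamma=\emptyset$. They are disjoint and cover the complement of $\overline\Gamma$. If $x\in15W$, then $\ell(W)\le d(x,\Gamma)\le2\kappa\ell(W)$, where the first inequality holds because $\kappa\ge17$ and the second by maximality. For a given $x$ this leaves boundedly many side lengths, so
\begin{equation}\label{eq:overlap}
\sum_W\chi_{15W}\lesssim\chi_{\Gamma^c}.
\end{equation}

A compact pair $p=(\varphi,\psi)$ is \emph{near} if both functions are locally constant outside a non-empty closed set $\Gamma$ with $\mu_n(\Gamma)=0$. A family $\W$ of Whitney cubes of $\Gamma$ is regarded as part of the data, and $x\sim y$ means that $x$ and $y$ lie in the same cube of $\W$. The weight of a near pair is
\[
w(p)=\|p\|+\iint_{x\not\sim y}|\varphi(y)\psi(x)|\,d\nu(x,y).
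\]

\begin{prop}\label{prop:pairs}
If each of $p$ and $q$ is near or far, then
\begin{equation}\label{eq:prod}
|\Lambda(p,q)|\lesssim w(p)w(q).
\end{equation}
If $p$ is near or far, and $a$ vanishes outside a cube $V\subset\R^m$ and has integral zero, then
\begin{equation}\label{eq:prodbmo}
|\Lambda(p,(1,a))|\lesssim w(p)\|a\|_2\,\mu_m(15V)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that a compact pair $q$ and a number $B$ satisfy
\begin{equation}\label{eq:tested}
\|q\|\le B,\qquad|\Lambda((\chi_I,\chi_I),q)|\lesssim B\mu_n(5I)\quad\text{for all cubes $I$}.
\end{equation}
We claim that $|\Lambda(p,q)|\lesssim Bw(p)$ for every near pair $p=(\varphi,\psi)$.

The functions $\varphi$ and $\psi$ take constant values $\varphi_W$ and $\psi_W$ on $5W$, for each $W\in\W$. Thus $\varphi=\sum\varphi_W\chi_W$ and $\psi=\sum\psi_W\chi_W$ in $L^2(\mu_n)$. For $W\ne W'$, the size estimate of the partial kernel gives $|\Lambda((\chi_W,\chi_{W'}),q)|\lesssim B\nu(W'\times W)$. (If the cubes touch, exhaust them by compact subsets and use the continuity of $T$.) Expanding finite partial sums and passing to the limit, we get
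\[
|\Lambda(p,q)|\lesssim B\sum_W|\varphi_W\psi_W|\mu_n(5W)+B\iint_{x\not\sim y}|\varphi(y)\psi(x)|\,d\nu.
\]
The sum equals $\sum_W\int_{5W}|\varphi\psi|\,d\mu_n\lesssim\|p\|$ by \eqref{eq:overlap}. This proves the claim.

If at least one of $p,q$ is far, then \eqref{eq:prod} follows from \eqref{eq:far1} and \eqref{eq:far2}. Let both be near. Weak boundedness and the claim, with the factors interchanged, give $|\Lambda((\chi_I,\chi_I),q)|\lesssim\mu_n(5I)w(q)$. So \eqref{eq:tested} holds with $B=w(q)$, and the claim yields \eqref{eq:prod}.

For \eqref{eq:prodbmo}, write $1=\chi_{3V}+\chi_{(3V)^c}$. The pair $(\chi_{(3V)^c},a)$ is far, with weight $\lesssim\|a\|_1\le\|a\|_2\,\mu_m(V)^{1/2}$, so \eqref{eq:prod} applies to it. By Assumption~\ref{ass:wbp}, the pair $(\chi_{3V},a)$ satisfies \eqref{eq:tested} with $B=\|a\|_2\,\mu_m(15V)^{1/2}$. We use the claim if $p$ is near, and \eqref{eq:far1} if $p$ is far.
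\end{proof}

\section{The remainder}\label{sec:rem}

\subsection{The matrix of weights}
Let $\W_k\subset\D_n$ be the Whitney cubes of $\Gamma_k\cup\Gamma_k'$, which is almost surely a null set, and let $\sim_k$ be the corresponding relation.

\begin{lem}\label{lem:sep}
For $x\ne y$ we have $\Prob(x\not\sim_ky)\lesssim(2^k|x-y|)^{1/2}$.
\end{lem}

\begin{proof}
Let $s=2^k|x-y|$, choose $i$ with $2^{-i}\le2^{-k}\sqrt s<2^{1-i}$, and let $W\in\D_n$ be the cube of side $2^{-i}$ that contains $x$. If
\[
d(x,\Gamma_i)>|x-y|\quad\text{and}\quad d(x,\Gamma_k\cup\Gamma_k')>\kappa2^{-i},
\]
then $y\in W$ and $W$ lies in a cube of $\W_k$. By \eqref{eq:prob}, the probability that one of these conditions fails is $\lesssim2^i|x-y|+2^{k-i}\lesssim\sqrt s$.
\end{proof}

Let $h\in\Haar_j$ and $h'\in\Haar_k'$ with $j\le k$. Put $I=I_{h'}$ and $\varphi=h-c(h,h')$. The remainder $\rho_{hh'}=(\varphi,h')$ splits into the pairs
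\[
(\varphi\chi_{5I},h')\qquad\text{and}\qquad(\varphi\chi_{(5I)^c},h').
\]
The first is near, with the Whitney cubes $\W_k$. The second is far, with the cube $I$, if $k>-N$. It is absent if $k=-N$: then $\varphi=h$, and $I_h\subset5I$ because both $I_h$ and $I$ have side $2^N$ and meet $Q_n$. Let $A_{hh'}$ be the sum of the weights of these pairs. For $j>k$, define $A_{hh'}$ with the roles of the two grids reversed. The next estimate is the heart of the proof.

\begin{prop}\label{prop:schur}
Suppose that the numbers $\xi_h\ge0$ depend only on $\D_n$, and the numbers $\eta_{h'}\ge0$ only on $\D_n'$. Then
\[
\E\sum_{h,h'}A_{hh'}\xi_h\eta_{h'}\lesssim\Big(\E\sum_h\xi_h^2\Big)^{1/2}\Big(\E\sum_{h'}\eta_{h'}^2\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
Put $X_j^2=\E\sum_{h\in\Haar_j}\xi_h^2$, $Y_k^2=\E\sum_{h'\in\Haar_k'}\eta_{h'}^2$ and $\delta=\min(\alpha/2,1/8)$. The matrix $(2^{-\delta|j-k|})$ is bounded on $\ell^2$. By symmetry, it is therefore enough to fix $j\le k$ and bound the part with $h\in\Haar_j$, $h'\in\Haar_k'$ by a constant times $2^{-\delta(k-j)}X_jY_k$.

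\emph{Step 1: a bound for fixed grids.} Let $I$ and $\varphi$ be as above, and write $s=2^k|x-y|$. Consider the events
\[
Z_1=\{x\not\sim_ky\},\qquad Z_2=\{d(x,\Gamma_j)\le2^{-k}(s+2\kappa)\},
\]
and put $\theta(x,y)=(1+s)^{-\alpha}\chi_{Z_1\cap Z_2}$. Let $\epsilon_{h'}$ be $1$ if $\kappa I_{h'}$ meets $\Gamma_j$, and $0$ otherwise. We claim that
\begin{equation}\label{eq:A}
A_{hh'}\lesssim\epsilon_{h'}\|h\chi_{5I_{h'}}\|_2+\iint\theta(x,y)\big(|h(x)|+|h(y)|\big)|h'(x)|\,d\nu.
\end{equation}
If $\kappa I$ lies in one cube of $\D_n$ of side $2^{-j}$, then $\varphi\chi_{5I}=0$. Otherwise $\varphi=h$ and $\epsilon_{h'}=1$. This accounts for the term $\|\varphi\chi_{5I}\|_2$ in the near weight.

Now let $x\in I$. If $Z_2$ fails, then $y$ and $\kappa I$ lie in the same cube of $\D_n$ of side $2^{-j}$, so $\varphi(y)=0$. Since $c(h,h')$ is either $0$ or $h(x)$, we get
\[
|\varphi(y)|\le\big(|h(x)|+|h(y)|\big)\chi_{Z_2}.
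\]
In the integral of the near weight, $Z_1$ holds and $s\le6$. In that of the far weight, $(\ell(I)/|x-y|)^\alpha\lesssim(1+s)^{-\alpha}$, and $Z_1$ holds because no cube of $\W_k$ meets $\partial I\subset\Gamma_k'$. This proves \eqref{eq:A}.

\emph{Step 2: the first term of \eqref{eq:A}.} The cubes $5I_{h'}$ have bounded overlap, so $\sum_{h'}\|h\chi_{5I_{h'}}\|_2^2\lesssim1$. Each of them meets $I_h$ for boundedly many $h$, as $j\le k$. The Cauchy--Schwarz inequality over these intersecting pairs gives
\[
\sum_{h,h'}\xi_h\|h\chi_{5I_{h'}}\|_2\,\epsilon_{h'}\eta_{h'}\lesssim\Big(\sum_h\xi_h^2\Big)^{1/2}\Big(\sum_{h'}\epsilon_{h'}\eta_{h'}^2\Big)^{1/2}.
\]
For fixed $\D_n'$, the probability that $\epsilon_{h'}=1$ is $\lesssim2^{j-k}$ by \eqref{eq:prob}. Hence the expectation of the right side is $\lesssim2^{-(k-j)/2}X_jY_k$.

\emph{Step 3: the second term of \eqref{eq:A}.} Let
\[
F=\sum_h\xi_h|h|,\quad G=\sum_{h'}\eta_{h'}|h'|,\quad\bar F=(\E F^2)^{1/2},\quad\bar G=(\E G^2)^{1/2}.
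\]
At each point at most $2^n$ terms of either sum are non-zero, so $\|\bar F\|_2\lesssim X_j$ and $\|\bar G\|_2\lesssim Y_k$. We have to estimate
\begin{equation}\label{eq:inside}
\iint\E\big[\theta(x,y)(F(x)+F(y))G(x)\big]\,d\nu(x,y).
\end{equation}
Fix $x\ne y$. Since $F$ and $G$ are independent, for $z\in\{x,y\}$ we have
\[
\E[\theta F(z)G(x)]\le(\E\theta^2)^{1/2}\big(\E[F(z)^2G(x)^2]\big)^{1/2}=(\E\theta^2)^{1/2}\bar F(z)\bar G(x).
\]
No independence is required of $\theta$. By Lemma~\ref{lem:sep} and \eqref{eq:prob},
\[
\Prob(Z_1\cap Z_2)\le\Prob(Z_1)^{1/2}\Prob(Z_2)^{2\delta}\lesssim\min(1,s)^{1/4}\big(2^{j-k}(1+s)\big)^{2\delta}.
\]
As $\delta\le1/8$ and $\alpha-\delta\ge\delta$, it follows that
\[
(\E\theta^2)^{1/2}\lesssim2^{-\delta(k-j)}\min(s,1/s)^\delta.
\]
Summing \eqref{eq:annulus} over dyadic annuli shows that both marginals of the measure $\min(s,1/s)^\delta\,d\nu$ are $\lesssim\mu_n$. By the Cauchy--Schwarz inequality for this measure, \eqref{eq:inside} is $\lesssim2^{-\delta(k-j)}\|\bar F\|_2\|\bar G\|_2$, as required.
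\end{proof}

In particular, the $A_{hh'}$ are almost surely finite, and
\begin{equation}\label{eq:outer}
\E\sum_{h,h'}A_{hh'}\|f_h\|_2\|g_{h'}\|_2\lesssim1.
\end{equation}

\subsection{Remainder/remainder}
By \eqref{eq:prod}, $|\Lambda(\rho_{hh'},\rho_{uu'})|\lesssim A_{hh'}A_{uu'}$. The corresponding part of \eqref{eq:sum} is thus dominated by
\[
\sum_{h,h'}A_{hh'}\sum_{u,u'}A_{uu'}|\pair{f_h}{u}||\pair{g_{h'}}{u'}|.
\]
Fix $\D_n$ and $\D_n'$. By Proposition~\ref{prop:schur} on $\R^m$, the average of the inner sum over $\D_m$ and $\D_m'$ is $\lesssim\|f_h\|_2\|g_{h'}\|_2$. By \eqref{eq:outer}, the full expectation is $\lesssim1$.

\section{Partial and full paraproducts}\label{sec:para}

A finite family of numbers $b_i$, attached to rectangles $R_i\subset\R^{n+m}$ of positive measure, is called \emph{$B$-Carleson} if
\[
\sum_{i\in\F}|b_i|^2\le B^2\mu\Big(\bigcup_{i\in\F}\kappa R_i\Big)\quad\text{for every set $\F$ of indices}.
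\]
Suppose that the rectangles $S_i\supset\kappa R_i$ all belong to one product of dyadic grids, and let $M$ be the maximal operator over the rectangles of that product. It is dominated by the composition of the two one-parameter dyadic maximal operators, so its norm on $L^2(\mu)$ is at most $4$. Taking $\F=\{i:|\ave{F}_{S_i}|>t\}$ and integrating in $t$, we obtain the embedding
\begin{equation}\label{eq:carleson}
\sum_i|b_i|^2|\ave{F}_{S_i}|^2\le B^2\int_0^\infty\mu(MF>t)\,2t\,dt\le16B^2\|F\|_2^2.
\end{equation}
The same definition and estimate apply to cubes in $\R^m$, with the measure $\mu_m$.

\subsection{Partial paraproducts}

\begin{lem}\label{lem:partial}
Fix $h$ and $h'$, and let $u'$ run over the functions of its system that have integral zero. The numbers $b_{u'}=\Lambda(\rho_{hh'},(1,u'))$, attached to the cubes $J_{u'}$, are $B$-Carleson with $B\lesssim A_{hh'}$.
\end{lem}

\begin{proof}
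Given $\F$, let $\Omega=\bigcup_{u'\in\F}\kappa J_{u'}$. Each $J_{u'}$ with $u'\in\F$ lies in a Whitney cube $V\in\D_m'$ of $\Omega^c$. Put $a_V=\sum_{u'\in\F,\,J_{u'}\subset V}\overline{b_{u'}}\,u'$. By orthonormality and \eqref{eq:prodbmo},
\[
\|a_V\|_2^2=\Lambda(\rho_{hh'},(1,a_V))\lesssim A_{hh'}\|a_V\|_2\,\mu_m(15V)^{1/2}.
\]
Hence, by \eqref{eq:overlap},
\[
\sum_{u'\in\F}|b_{u'}|^2=\sum_V\|a_V\|_2^2\lesssim A_{hh'}^2\sum_V\mu_m(15V)\lesssim A_{hh'}^2\,\mu_m(\Omega).\qedhere
\]
\end{proof}

By \eqref{eq:collapse}, the part of \eqref{eq:sum} with the pairs $\rho_{hh'}$ and $(1,u')$ equals
\[
\sum_{h,h'}\sum_{u'}\Lambda(\rho_{hh'},(1,u'))\ave{f_h}_{S(u')}\pair{g_{h'}}{u'}.
\]
The Cauchy--Schwarz inequality, the lemma and \eqref{eq:carleson} bound the inner sum by a constant times $A_{hh'}\|f_h\|_2\|g_{h'}\|_2$. We conclude by \eqref{eq:outer}.

\subsection{Full paraproducts}
The following lemma is our only use of good cubes.

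\begin{lem}\label{lem:bmo}
Fix a grid in each factor. Every finite family of Haar coefficients $\pair{b}{h\otimes u}$, attached to the rectangles $I_h\times J_u$, is $2\|b\|_{\BMOp}$-Carleson.
\end{lem}

\begin{proof}
Fix a finite set $\F$ of indices $(h,u)$, and choose the two other grids in Definition~\ref{def:bmo} independently at random. Let $\F_0$ consist of those $(h,u)\in\F$ for which $I_h$ and $J_u$ are both good, and let $\Omega=\bigcup_{\F_0}I_h^+\times J_u^+$. Since $\kappa\ge2^{r+1}$, we have $I_h^+\times J_u^+\subset\kappa(I_h\times J_u)$. Thus
\[
\sum_{\F_0}|\pair{b}{h\otimes u}|^2\le\|b\|_{\BMOp}^2\,\mu(\Omega)\le\|b\|_{\BMOp}^2\,\mu\Big(\bigcup_{\F}\kappa(I_h\times J_u)\Big).
\]
The right side is not random, and each element of $\F$ belongs to $\F_0$ with probability at least $1/4$. Take expectations.
\end{proof}

By \eqref{eq:collapse} in both variables, the part of \eqref{eq:sum} with the pairs $(1,h')$ and $(1,u')$ equals
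\[
\sum_{h',u'}\pair{T1}{h'\otimes u'}\ave{f}_{S(h')\times S(u')}\pair{g}{h'\otimes u'}.
\]
By the Cauchy--Schwarz inequality, the lemma and \eqref{eq:carleson}, its absolute value is at most $8\|T1\|_{\BMOp}$.

\section{Mixed paraproducts}\label{sec:mixed}

By \eqref{eq:collapse}, the part of \eqref{eq:sum} with the pairs $(h,1)$ and $(1,u')$ equals $\sum_ib_it_i$, where $i=(h,u')$ and
\[
b_i=\pair{T_11}{h\otimes u'},\qquad t_i=\ave{f_h}_{S(u')}\ave{g_{u'}}_{S(h)}.
\]
We discard the indices with $t_i=0$ and put $S_i=S(h)\times S(u')\in\D_n'\times\D_m$. Using the dyadic maximal operators of $\D_m$ and $\D_n'$, define $F,G\ge0$ by
\[
F^2=\sum_h\frac{\chi_{S(h)}}{\mu_n(S(h))}\otimes(M_{\D_m}f_h)^2,\qquad
G^2=\sum_{u'}(M_{\D_n'}g_{u'})^2\otimes\frac{\chi_{S(u')}}{\mu_m(S(u'))}.
\]
Doob's inequality gives $\|F\|_2,\|G\|_2\le2$. Moreover, $F>0$ on each $S_i$, and
\[
\sum_i|t_i|^2\frac{\chi_{S_i}}{\mu(S_i)}\le F^2G^2.
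\]
By Jensen's inequality,
\[
\sum_i\frac{|t_i|^2}{\ave{F}_{S_i}^2}\le\sum_i|t_i|^2\ave{F^{-2}}_{S_i}\le\int_{\{F>0\}}F^{-2}F^2G^2\,d\mu\le4.
\]
Finally, Lemma~\ref{lem:bmo} and \eqref{eq:carleson} yield
\[
\sum_i|b_it_i|\le\Big(\sum_i|b_i|^2\ave{F}_{S_i}^2\Big)^{1/2}\Big(\sum_i\frac{|t_i|^2}{\ave{F}_{S_i}^2}\Big)^{1/2}\le32\|T_11\|_{\BMOp}.
\]
All four kinds of sums are now bounded, so $\E|\Sigma_N|\lesssim1$, and Theorem~\ref{thm:main} follows.\qed

\begin{thebibliography}{99}

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{120} (1984), 371--397.

\bibitem{GJ} J. B. Garnett and P. W. Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. \textbf{99} (1982), 351--371.

\bibitem{Ga} A. M. Garsia, \emph{Martingale inequalities: Seminar notes on recent progress}, W. A. Benjamin, 1973.

\bibitem{GH} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic representation and boundedness of nonhomogeneous Calder\'on--Zygmund operators with mild kernel regularity}, Michigan Math. J. \textbf{67} (2018), 757--786.

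\bibitem{Hy} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{175} (2012), 1473--1506.

\bibitem{HM0} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $Tb$ theorem and random dyadic cubes on metric measure spaces}, J. Geom. Anal. \textbf{22} (2012), 1071--1107.

\bibitem{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $T1$ theorem for bi-parameter singular integrals}, Adv. Math. \textbf{261} (2014), 220--273; we refer to the version arXiv:1209.4473.

\bibitem{Jo} J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 3, 55--91.

\bibitem{LNWW} J. Li, T. T. T. Nguyen, L. A. Ward and B. D. Wick, \emph{Nonhomogeneous $T(1)$ theorem on product quasimetric spaces}, arXiv:2101.04254.

\bibitem{Ma} H. Martikainen, \emph{Representation of bi-parameter singular integrals by dyadic operators}, Adv. Math. \textbf{229} (2012), 1734--1761.

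\bibitem{MPTT} C. Muscalu, J. Pipher, T. Tao and C. Thiele, \emph{Bi-parameter paraproducts}, Acta Math. \textbf{193} (2004), 269--296.

\bibitem{NTV1} F. Nazarov, S. Treil and A. Volberg, \emph{Cauchy integral and Calder\'on--Zygmund operators on nonhomogeneous spaces}, Internat. Math. Res. Notices (1997), no. 15, 703--726.

\bibitem{NTV2} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{Ou} Y. Ou, \emph{Multi-parameter singular integral operators and representation theorem}, arXiv:1410.8055.

\bibitem{PV} S. Pott and P. Villarroya, \emph{A $T(1)$ theorem on product spaces}, arXiv:1105.2516.

\bibitem{To} X. Tolsa, \emph{Littlewood--Paley theory and the $T(1)$ theorem with non-doubling measures}, Adv. Math. \textbf{164} (2001), 57--116.

\bibitem{Vo} A. Volberg, \emph{The proof of non-homogeneous $T1$ theorem via averaging of dyadic shifts}, arXiv:1303.0367.

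\end{thebibliography}

\end{document}
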